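\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\makeatletter
\renewcommand{\@biblabel}[1]{#1.}
\makeatother

\theoremstyle{definition}
\newtheorem{dfn}{DEFINITION}[section]
\theoremstyle{plain}
\newtheorem{thm}{THEOREM}[section]
\newtheorem{lem}{LEMMA}[section]
\newtheorem{prop}{PROPOSITION}[section]
\newtheorem{cor}{COROLLARY}[section]
\theoremstyle{remark}
\newtheorem{rem}{REMARK}[section]

\newcommand{\h}{\mathfrak{h}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[The structure of the intermediate vertex subalgebras]
{A short proof of the structure theorem for the intermediate vertex subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof of Kawasetsu's structure theorem for the {\it intermediate vertex
subalgebras} of lattice vertex operator algebras and their modules is given.
Each charge subspace is computed explicitly from the formula for the vertex
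operators, and no result on the {\it principal subspaces} is used.
As an application, the known graded dimensions and monomial bases are recovered.
\end{abstract}

\maketitle

\section{Introduction}

The dimension formulas for Deligne's {\it exceptional series} \cite{D} predict a
Lie algebra of dimension $190$ between $E_7$ and $E_8$.
Landsberg and Manivel found it as the non-reductive Lie algebra $E_{7+1/2}$ \cite{LaM}.
The number $190$ also occurs, at central charge $38/5$, in the list of solutions of
second order modular differential equations due to Mathur, Mukhi and Sen \cite{MMS}.

Kawasetsu \cite{K} explained this occurrence by means of the
{\it intermediate vertex subalgebras} $W(R,S)$ of a lattice vertex operator algebra
(VOA) and their modules $W(R,S;\lambda)$.
Here, $R$ and $S$ are disjoint parts of a basis of the lattice.
The case $R=\emptyset$ gives a lattice VOA.
The case $S=\emptyset$ gives the {\it principal subspaces} $W(R;\lambda)$, which
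originate in the work of Feigin and Stoyanovsky \cite{FS}, and whose bases were
found by Roitman \cite{R} and by Milas and Penn \cite{MP}.
The main theorem of \cite{K} reduces the general case to the principal subspaces:
\[
W(R,S;\lambda)\cong {\rm S}(\widehat{\h}(S)_-)\otimes
\bigoplus_{\delta\in L(S)}W(R;\lambda+\delta).
\]

The proof in \cite{K}, which is the only one we know of, starts from the basis
theorem of \cite{MP}.
That theorem is first extended to all $\lambda$ and then used to reorder products
of vertex operators.
Finally, the operators attached to $S$ are removed one at a time from the members
of a spanning set.

In this paper, we compute the spaces directly.
The annihilation part of a vertex operator $Y(e^\alpha,x)$ is invertible.
Hence it can be ignored on any subspace that is stable under the annihilation
operators, and the modes of $e^\alpha$, taken all together, simply multiply such a
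subspace by a fixed space of polynomials $C_\alpha$.
This one lemma gives a closed formula for $W(R,S;\lambda)$, from which the theorem
is read off.
The proof needs no basis theorem, no reordering and no commutation relation between
the operators $Y(e^\alpha,x)$.
The basis theorem of \cite{MP} becomes a consequence.

Several ingredients have precedents.
Cancelling a Heisenberg exponential by its inverse is the device behind the
$Z$-operators of Lepowsky and Wilson \cite{LW}.
The space $C_\alpha$ is spanned by the complete symmetric functions, and products of
rank one vertex operators were studied through symmetric functions in \cite{FF,CJ}.
For $S=\emptyset$, our formula is a counterpart, inside the Fock space, of the
description of the dual of a principal subspace by symmetric polynomials \cite{FS,DM}.
What is offered here is the direct argument, which treats $R$ and $S$ in the same way.

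In section 2, we fix the notation, state the theorem and the closed formula, and
deduce the graded dimensions.
In section 3, we recover the monomial bases and look at the example $E_{7+1/2}$.
Section 4 contains the proof of the theorem.
It depends only on the definitions in \S 2.1 and \S 2.2.

\section{The intermediate vertex subalgebras}

\subsection{The setting}

Fix a non-degenerate integral lattice $(L,\langle\cdot,\cdot\rangle)$ with a
$\Z$-basis $B$.
Write $L^\circ$ for its dual and put $\h=\C\otimes_\Z L$.
The Fock space $M(1)={\rm S}(\widehat{\h}_-)$ is the polynomial algebra in the
variables $\beta_{-n}$ ($\beta\in B$, $n>0$), where $\deg\beta_{-n}=n$.
For $h\in\h$ and $n>0$, the operator $h_{-n}$ is a multiplication operator, and
$h_n$ is the derivation with $h_n(\beta_{-m})=n\langle h,\beta\rangle\delta_{n,m}$.

The lattice vertex operator (super)algebra $V_L=M(1)\otimes\C[L]$ acts on
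$V=M(1)\otimes\C[L^\circ]$ \cite{B,LL}.
For homogeneous $f$, the vector $f\otimes e^\mu$ has {\it charge} $\mu$ and
{\it weight} $\deg f+\langle\mu,\mu\rangle/2$.
The charge $\mu$ part of a subspace $X\subset V$ is denoted by $X^\mu$.
The modes of $h_{-1}\otimes 1$ are the operators $h_n$ ($n\in\Z$), where $h_0$ acts
on $V^\mu$ as $\langle h,\mu\rangle$.
For $\alpha\in L$, the operator $Y(e^\alpha,x)=\sum_m (e^\alpha)_m x^{-m-1}$ is
\begin{equation}\label{eq:Y}
Y(e^\alpha,x)(f\otimes e^\mu)=\epsilon(\alpha,\mu)\,x^{\langle\alpha,\mu\rangle}\,
E^-_\alpha(x)E^+_\alpha(x)f\otimes e^{\mu+\alpha}.
\end{equation}
Here $\epsilon(\alpha,\mu)$ is a non-zero constant,
$\langle\alpha,\mu\rangle$ is an integer, and
\[
E^-_\alpha(x)=\exp\Bigl(\sum_{n>0}\frac{\alpha_{-n}}{n}x^n\Bigr),\qquad
E^+_\alpha(x)=\exp\Bigl(-\sum_{n>0}\frac{\alpha_{n}}{n}x^{-n}\Bigr).
\]
By Taylor's formula, $E^+_\alpha(x):M(1)\to M(1)[x^{-1}]$ is the algebra homomorphism
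\begin{equation}\label{eq:subst}
\beta_{-n}\mapsto\beta_{-n}-\langle\alpha,\beta\rangle x^{-n}.
\end{equation}

Take disjoint subsets $R=\{\rho_1,\ldots,\rho_r\}$ and
$S=\{\sigma_1,\ldots,\sigma_s\}$ of $B$, and set
\[
L_+(R)=\bigoplus_{\rho\in R}\Z_{\geq0}\,\rho,\qquad
L(S)=\bigoplus_{\sigma\in S}\Z\,\sigma,\qquad
L(R,S)=L_+(R)\oplus L(S).
\]
We abbreviate
\[
H={\rm S}(\widehat{\h}(S)_-)=\C[\,\sigma_{-n}\mid\sigma\in S,\ n>0\,]\subset M(1).
\]

\begin{dfn}[\cite{K}]
The {\it intermediate vertex subalgebra} $W(R,S)\subset V_L$ is generated by the
vectors $e^\rho$ ($\rho\in R$) and $e^{\pm\sigma}$, $\sigma_{-1}\otimes1$
($\sigma\in S$).
For $\lambda\in L^\circ$, the {\it intermediate module} $W(R,S;\lambda)$ is the
$W(R,S)$-submodule of $V$ generated by $e^\lambda$.
When $S=\emptyset$, we write $W(R)$ and $W(R;\lambda)$.
\end{dfn}

By the iterate formula, $(a_nb)_mv$ is a finite linear combination of vectors
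$a_ib_jv$ and $b_ja_iv$.
Therefore $W(R,S;\lambda)$ is the smallest subspace of $V$ that contains $e^\lambda$
and is preserved by the modes of the above generators.
Note that $W(R,S;0)=W(R,S)$.

\subsection{Structure of the subalgebras and modules}

Let $\lambda$ be any element of $L^\circ$.
Our purpose is to prove the following theorem.

\begin{thm}[\cite{K}, Theorem 2.1]\label{thm:str}
The multiplication $f\otimes w\mapsto fw$ is an isomorphism
\begin{equation}\label{eq:str}
H\otimes\bigoplus_{\delta\in L(S)}W(R;\lambda+\delta)\ \cong\ W(R,S;\lambda)
\end{equation}
which preserves charges and weights.
It identifies $H\otimes W(R)$ with a vertex subalgebra of $W(R,S)$, and each summand
$H\otimes W(R;\lambda+\delta)$ with a module over this subalgebra.
For $\sigma\in S$ and $\rho\in R$, the action is given by
\begin{equation}\label{eq:act}
\begin{aligned}
\sigma_{-n}(f\otimes w)&=\sigma_{-n}f\otimes w &&(n>0),\\
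\sigma_{n}(f\otimes w)&=\sigma_nf\otimes w+f\otimes\sigma_nw &&(n\geq0),\\
Y(e^\rho,x)(f\otimes w)&=E^+_\rho(x)f\otimes Y(e^\rho,x)w,
\end{aligned}
\end{equation}
where $\sigma_0f=0$.
\end{thm}

\begin{rem}
In \cite{K}, (\ref{eq:str}) is stated as a decomposition of
$H\otimes W(R)$-modules, and the action is left implicit.
If $R$ is orthogonal to $S$, then (\ref{eq:act}) is the usual action on a tensor
product.
Otherwise, the actions of $H$ and $W(R)$ on $W(R,S;\lambda)$ do not commute, since
$[\sigma_{-n},(e^\rho)_m]=\langle\sigma,\rho\rangle(e^\rho)_{m-n}$.
This is why we have written the action out.
\end{rem}

We deduce the theorem from a closed formula.
For $\alpha\in L$, define polynomials $c_n(\alpha)$ and a subspace
$C_\alpha\subset M(1)$ by
\[
E^-_\alpha(x)=\sum_{n\geq0}c_n(\alpha)x^n,\qquad
C_\alpha=\sum_{n\geq0}\C\,c_n(\alpha).
\]
Note that $c_0(\alpha)=1$.
The product of subspaces of $M(1)$ means the span of the products of their elements,
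and an empty product is $\C$.
For $\tau=k_1\rho_1+\cdots+k_r\rho_r+\delta\in L(R,S)$ with $\delta\in L(S)$, set
\[
C(\tau)=C_{\rho_1}^{k_1}\cdots C_{\rho_r}^{k_r}.
\]

\begin{prop}\label{prop:formula}
\[
W(R,S;\lambda)=\bigoplus_{\tau\in L(R,S)}H\,C(\tau)\otimes e^{\lambda+\tau}.
\]
\end{prop}

Both statements are proved in \S 4.

\subsection{Graded dimensions of the subalgebras and modules}

Put $(q)_k=\prod_{i=1}^k(1-q^i)$ and $(q)_\infty=\prod_{i\geq1}(1-q^i)$.

\begin{cor}[\cite{K}, Theorem 2.2]\label{cor:char}
If $\tau=k_1\rho_1+\cdots+k_r\rho_r+\delta\in L(R,S)$, then the graded dimension of
$W(R,S;\lambda)^{\lambda+\tau}$ with respect to the weight is
\[
\frac{q^{\langle\lambda+\tau,\lambda+\tau\rangle/2}}
{(q)_{k_1}\cdots(q)_{k_r}\,(q)_\infty^s}.
\]
\end{cor}

\begin{proof}
For $n>0$, the polynomial $c_n(\rho)$ has degree $n$ and is the sum of $\rho_{-n}/n$
and a polynomial in the $\rho_{-m}$ with $m<n$.
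Hence the $c_n(\rho)$ ($\rho\in R$, $n>0$) are algebraically independent over $H$.
In particular, the products $c_{n_1}(\rho)\cdots c_{n_k}(\rho)$ with
$0\leq n_1\leq\cdots\leq n_k$ form a basis of $C_\rho^k$, whose graded dimension is
thus $1/(q)_k$.
That of $H$ is $1/(q)_\infty^s$.
Now apply PROPOSITION \ref{prop:formula}.
\end{proof}

\section{Applications}

\subsection{Monomial bases}

Fix $\delta\in L(S)$ and $\gamma=k_1\rho_1+\cdots+k_r\rho_r\in L_+(R)$, and put
$\mu=\lambda+\delta$.
Let $\alpha_1,\ldots,\alpha_N$ be the sequence consisting of $k_1$ copies of $\rho_1$,
followed by $k_2$ copies of $\rho_2$, and so on.
Call ${\bf n}\in\Z_{\geq0}^N$ {\it ordered} if $n_j\leq n_{j+1}$ whenever
$\alpha_j=\alpha_{j+1}$.
Set
\[
v_{\bf n}=(e^{\alpha_N})_{m_N}\cdots(e^{\alpha_1})_{m_1}e^\mu,\qquad
m_j=-1-n_j-\langle\alpha_j,\mu+\alpha_1+\cdots+\alpha_{j-1}\rangle.
\]
For ordered ${\bf n}$, these are exactly the monomials used in \cite{MP,K}.

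\begin{cor}[\cite{MP}, Corollary 4.8; \cite{K}, Corollaries 2.1 and 2.2]
The vectors $v_{\bf n}$ with ordered ${\bf n}$ form a basis of
$W(R;\mu)^{\mu+\gamma}$ over $\C$, and a basis of $W(R,S;\lambda)^{\mu+\gamma}$
over $H$.
\end{cor}

\begin{proof}
We use the classical triangularity of raising operators (cf.\ \cite{Mac}).
Put $c_{\bf n}=\prod_jc_{n_j}(\alpha_j)$.
By PROPOSITION \ref{prop:formula} and the preceding proof, the vectors
$c_{\bf n}\otimes e^{\mu+\gamma}$ with ordered ${\bf n}$ form a basis in both senses.

The substitution (\ref{eq:subst}) multiplies $E^-_\beta(y)$ by
$(1-y/x)^{\langle\alpha,\beta\rangle}$, expanded in powers of $y/x$.
Hence, by (\ref{eq:Y}), $v_{\bf n}$ is a non-zero multiple of the coefficient of
$x_1^{n_1}\cdots x_N^{n_N}$ in
\[
\prod_{i<j}(1-x_i/x_j)^{\langle\alpha_i,\alpha_j\rangle}
\prod_jE^-_{\alpha_j}(x_j)\otimes e^{\mu+\gamma}.
\]
Apart from the factor $e^{\mu+\gamma}$, this coefficient is $c_{\bf n}$ plus a linear
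combination of terms $c_{{\bf n}'}$ with $\sum n'_j=\sum n_j$ and
$\sum jn'_j>\sum jn_j$.
Sorting the entries of ${\bf n}'$ increasingly within each block of equal $\alpha_j$
does not change $c_{{\bf n}'}$ and does not decrease $\sum jn'_j$.
So we may take every ${\bf n}'$ to be ordered.
For each value of $\sum n_j$, the transition matrix is then finite and triangular
with non-zero diagonal entries.
\end{proof}

\subsection{The subalgebra $V_{E_{7+1/2}}$}

Let $L$ be the root lattice $E_8$ and $B$ a set of simple roots.
Let $S\subset B$ be the subset of type $E_7$, and let $R=\{\rho\}$ be its complement.
PROPOSITION \ref{prop:formula} reads
\[
V_{E_{7+1/2}}=W(R,S)=\bigoplus_{k\geq0}\ \bigoplus_{\delta\in E_7}
H\,C_\rho^k\otimes e^{k\rho+\delta}.
\]
The numbers of roots with $k=0,1,2$ are $126$, $56$ and $1$, and $H$ contributes $7$
vectors of weight one.
Thus the weight one subspace has dimension $190$.
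COROLLARY \ref{cor:char} with $\lambda=0$ and $\lambda=\rho$ supplies the two
characters that are shown in \cite[\S3.2]{K} to solve the modular differential
equation at central charge $38/5$.

\section{Proof of THEOREM \ref{thm:str}}

Call a subspace $F\subset M(1)$ {\it stable} if $h_nF\subset F$ for all $h\in\h$ and
$n>0$.
Since $h_n$ is a derivation, a product of stable subspaces is stable.
The algebra $H$ is stable, because $h_n$ sends its generators to constants.
Each $C_\alpha$ is stable, because
$h_n(E^-_\alpha(x))=\langle h,\alpha\rangle x^nE^-_\alpha(x)$.

\begin{lem}\label{lem:key}
If $F$ is stable, $\alpha\in L$ and $\mu\in L^\circ$, then
\[
\sum_{m\in\Z}(e^\alpha)_m(F\otimes e^\mu)=C_\alpha F\otimes e^{\mu+\alpha}.
\]
\end{lem}

\begin{proof}
Since $F$ is stable, the mutually inverse operators $E^+_\alpha(x)$ and
$E^+_{-\alpha}(x)$ preserve the space $F[x,x^{-1}]$ of Laurent polynomials.
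So $E^+_\alpha(x)$ maps this space onto itself, and (\ref{eq:Y}) gives
\[
Y(e^\alpha,x)\bigl(F[x,x^{-1}]\otimes e^\mu\bigr)
=E^-_\alpha(x)\,F[x,x^{-1}]\otimes e^{\mu+\alpha}.
\]
On each side, take the span of the coefficients of all the series.
\end{proof}

\begin{proof}[Proof of PROPOSITION \ref{prop:formula}]
For $\tau\in L(R,S)$, put $U_\tau=H\,C(\tau)\otimes e^{\lambda+\tau}$, and let
$U=\bigoplus_\tau U_\tau$.
For $\alpha\in R\cup S\cup(-S)$, we have $C_\alpha H\,C(\tau)=H\,C(\tau+\alpha)$.
Indeed, this is the definition of $C(\tau+\alpha)$ if $\alpha\in R$, and it follows
from $1\in C_\alpha\subset H$ if $\pm\alpha\in S$.
Since $H\,C(\tau)$ is stable, LEMMA \ref{lem:key} gives
\begin{equation}\label{eq:step}
\sum_{m\in\Z}(e^\alpha)_mU_\tau=U_{\tau+\alpha}
\qquad(\alpha\in R\cup S\cup(-S)).
\end{equation}

For $\sigma\in S$, the operator $\sigma_n$ preserves $U_\tau$: for $n>0$ by
stability, for $n=0$ as a scalar, and for $n<0$ because $\sigma_n\in H$.
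Together with (\ref{eq:step}), this shows that the modes of all the generators
preserve $U$.
As $e^\lambda\in U$, we get $W(R,S;\lambda)\subset U$.

Conversely, $U_0=H\otimes e^\lambda$ lies in $W(R,S;\lambda)$, and every
$\tau\in L(R,S)$ is a sum of elements of $R\cup S\cup(-S)$.
Hence $U\subset W(R,S;\lambda)$ by (\ref{eq:step}).
\end{proof}

\begin{proof}[Proof of THEOREM \ref{thm:str}]
PROPOSITION \ref{prop:formula}, applied to $(R,\emptyset)$ and to $(R,S)$, gives
\begin{align*}
W(R;\lambda+\delta)&=\bigoplus_{\gamma\in L_+(R)}
C(\gamma)\otimes e^{\lambda+\delta+\gamma},\\
W(R,S;\lambda)&=\bigoplus_{\delta\in L(S)}\ \bigoplus_{\gamma\in L_+(R)}
H\,C(\gamma)\otimes e^{\lambda+\delta+\gamma}.
\end{align*}
The multiplication $H\otimes C(\gamma)\to H\,C(\gamma)$ is bijective, since $H$ and
$C(\gamma)$ involve disjoint sets of variables.
This proves (\ref{eq:str}), and the map clearly preserves charges and weights.

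The image of $H\otimes W(R;\lambda+\delta)$ is the part of $W(R,S;\lambda)$ with
charges in $\lambda+\delta+L_+(R)$.
Since vertex operators add charges, this part is a vertex subalgebra for
$\lambda=\delta=0$, and a module over that subalgebra in general.
Finally, the first formula in (\ref{eq:act}) is clear, the second is the Leibniz
rule, and the third follows from (\ref{eq:Y}) because $E^+_\rho(x)$ is multiplicative.
Their right-hand sides make sense because $H$ and $C(\gamma)$ are stable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{B}
Borcherds, R.\ E.: Vertex algebras, Kac-Moody algebras, and the Monster.
Proc.\ Nat.\ Acad.\ Sci.\ U.S.A.\ {\bf 83} 3068--3071 (1986)

\bibitem{CJ}
Cai, W., Jing, N.: On vertex operator realizations of Jack functions.
arXiv:1002.1350 (2010)

\bibitem{D}
Deligne, P.: La s\'erie exceptionnelle de groupes de Lie.
C.\ R.\ Acad.\ Sci.\ Paris S\'er.\ I Math.\ {\bf 322} 321--326 (1996)

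\bibitem{DM}
Dotsenko, V., Mozgovoy, S.: DT invariants from vertex algebras.
arXiv:2108.10338 (2021)

\bibitem{FF}
Feigin, B., Feigin, E.: Principal subspace for the bosonic vertex operator
$\phi_{\sqrt{2m}}(z)$ and Jack polynomials. arXiv:math/0407372 (2004)

\bibitem{FS}
Feigin, B.\ L., Stoyanovsky, A.\ V.: Quasi-particles models for the representations
of Lie algebras and geometry of flag manifold. arXiv:hep-th/9308079 (1993)

\bibitem{K}
Kawasetsu, K.: The intermediate vertex subalgebras of the lattice vertex operator
algebras. Lett.\ Math.\ Phys.\ {\bf 104} 157--178 (2014).
Numbering as in arXiv:1305.6463

\bibitem{LaM}
Landsberg, J.\ M., Manivel, L.: The sextonions and $E_{7\frac12}$.
Adv.\ Math.\ {\bf 201} 143--179 (2006)

\bibitem{LL}
Lepowsky, J., Li, H.: Introduction to vertex operator algebras and their
representations. Progress in Mathematics {\bf 227}, Birkh\"auser, Boston (2004)

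\bibitem{LW}
Lepowsky, J., Wilson, R.\ L.: The structure of standard modules, I: Universal
algebras and the Rogers-Ramanujan identities. Invent.\ Math.\ {\bf 77} 199--290 (1984)

\bibitem{Mac}
Macdonald, I.\ G.: Symmetric functions and Hall polynomials. Second edition.
Oxford University Press, Oxford (1995)

\bibitem{MMS}
Mathur, S., Mukhi, S., Sen, A.: On the classification of rational conformal field
theories. Phys.\ Lett.\ B {\bf 213} 303--308 (1988)

\bibitem{MP}
Milas, A., Penn, M.: Lattice vertex algebras and combinatorial bases: general case
and $\mathcal{W}$-algebras. New York J.\ Math.\ {\bf 18} 621--650 (2012)

\bibitem{R}
Roitman, M.: Combinatorics of free vertex algebras.
J.\ Algebra {\bf 255} 297--323 (2002)

\end{thebibliography}
\end{document}
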